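\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{Hylomorphic solitons of prescribed charge on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

In informal terms, a \textit{soliton} is a lump of field which neither spreads out nor falls apart when it is slightly perturbed. It is called \textit{hylomorphic} when it has the least energy among the states with the same charge. The ground states of the nonlinear Schr\"odinger equation (NS) \cite{CL} and the $Q$-balls of the nonlinear Klein-Gordon equation (NKG) \cite{Co}, \cite{BBBM} are of this kind.

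To construct such a soliton one must show that minimizing sequences do not break into pieces. Three devices are in common use:

\begin{itemize}
\item Dilations. For NS they reach every charge above a sharp threshold (see \cite{Li}, \cite{Sh}, \cite{JL}), but they do not preserve a lattice.

\item Multiplication of the field by a constant. This works on a lattice (see \cite{AJ}, \cite{HIJ}) when the potential energy density $W$ is such that $W/s^{2}$ decreases with the amplitude $s$. Competing nonlinearities, such as the cubic-quintic one, are left out.

\item The ratio energy/charge. By this method Benci and Fortunato \cite[Theorems 6, 15, 20]{BF} proved an abstract theorem which gives solitons of \textit{some} charge for NS and NKG on a lattice. Later they obtained a one-parameter family of solitons \cite{BF12}, \cite{BF14}. Here the charges are produced by the proof and cannot be assigned.
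\end{itemize}

We show that they can be assigned. For both lattice equations of \cite{BF}, and under weaker assumptions, \textit{every sufficiently large charge is carried by a hylomorphic soliton} (Theorems \ref{sch} and \ref{klein}). The hylomorphy condition which we use is also necessary.

One would like more, namely solitons for all the charges above the natural threshold $\sigma_{\ast}$, as in a homogeneous medium. We decide when this is true. Suppose that the superlinear part of $W'$ is bounded above by $cs^{q}$ for small $s$. In dimension $N\geq2$, the whole range $(\sigma_{\ast},\infty)$ is obtained if
\begin{equation}
N\in\{2,3\}\text{ and }q\geq1+\frac{4}{N},\qquad\text{or}\qquad N=4\text{ and }q>2. \label{range}
\end{equation}
For every other pair $(N,q)$ there are equations with a \textit{gap}: solitons exist on both sides of an interval of charges on which the energy has no minimum (Theorems \ref{sharp} and \ref{klein}).

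The existence results come from an abstract theorem in which the dilations of \cite[Theorem 7]{BF} are replaced by an exchange property. In the applications this property consists in passing from two minimizers to their maximum and minimum, an operation familiar from Moser's theory of minimal solutions \cite{Mo}. Some new assumption is unavoidable: under the abstract hypotheses of \cite[Theorem 6]{BF} alone, minimizers may be missing for arbitrarily large charges (Proposition \ref{contro}).

Section \ref{HS} contains the definitions and section \ref{AR} the abstract theory. Sections \ref{SSE} and \ref{SKG} deal with NS and NKG respectively.

\section{Hylomorphic solitons and their charges\label{HS}}

The states form a real Hilbert space $X$. The lattice acts on $X$ by a group of linear isometries $T_{z}$, $z\in\Z^{N}$, such that $T_{z}u\wto0$ weakly as $|z|\to\infty$. The energy $E$ and the charge $C$ are $T_{z}$-invariant functionals. For $\sigma\geq0$ we put
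\[
m(\sigma)=\inf\{E(u):C(u)=\sigma\},\qquad\Gamma_{\sigma}=\{u:C(u)=\sigma,\ E(u)=m(\sigma)\}.
\]
A sequence $u_{n}$ is \textit{minimizing} for $\sigma$ if $C(u_{n})\to\sigma$ and $E(u_{n})\to m(\sigma)$.

\begin{definition}
A charge $\sigma>0$ is admissible if, for every minimizing sequence $u_{n}$, there are $z_{n}\in\Z^{N}$ such that $T_{z_{n}}u_{n}$ has a strongly convergent subsequence. The set of admissible charges is denoted by $\Sigma$.
\end{definition}

Suppose that $E$ and $C$ are integrals of motion of a flow $\gamma_{t}$ on $X$. We use the following notion of soliton (cf.\ \cite{BF12}).

\begin{definition}
\label{ds}The elements of $\Gamma_{\sigma}\neq\varnothing$ are hylomorphic solitons of charge $\sigma$ if

\begin{itemize}
\item (i) for every $\eps>0$ there is $\delta>0$ such that $\dist(u,\Gamma_{\sigma})<\delta$ implies $\dist(\gamma_{t}u,\Gamma_{\sigma})<\eps$ for all $t$;

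\item (ii) $\Gamma_{\sigma}=\bigcup_{z}T_{z}\mathcal{K}$ for a compact set $\mathcal{K}\subset X$.
\end{itemize}
\end{definition}

Every admissible charge is carried by solitons (section \ref{dyn}), so our task is to describe $\Sigma$. The statements about $\Sigma$ and $\Gamma_{\sigma}$ do not involve the flow. When we speak of solitons we assume, as in \cite{BF}, that the flow is globally defined.

\section{Abstract results\label{AR}}

\subsection{The general framework}

Our standing assumptions are modelled on those of \cite{BF} and \cite{BF12}. Unlike those papers, we take the charge to be quadratic and we require (A-4). Both conditions hold for NS and NKG.

\begin{itemize}
\item (A-0) \textbf{(structure)} $C$ is a continuous quadratic form which takes some positive value, and $E(u)=\frac{1}{2}\|u\|^{2}+K(u)$, where $K\in C^{1}$, $K(0)=0$ and $K'(u)=o(\|u\|)$ as $u\to0$.

\item (A-1) \textbf{(splitting)} If $w_{n}\wto0$, then $K(u+w_{n})=K(u)+K(w_{n})+o(1)$ and $K'(u+w_{n})\wto K'(u)$.

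\item (A-2) \textbf{(vanishing)} If $T_{z_{n}}u_{n}\wto0$ for every sequence $z_{n}$, then $\liminf K(u_{n})\geq0$.

\item (A-3) \textbf{(coercivity)} If $C(u_{n})$ is bounded and $E(u_{n})$ is bounded above, then $u_{n}$ is bounded. If moreover $\limsup C(u_{n})\leq0$ and $\limsup E(u_{n})\leq0$, then $u_{n}\to0$.

\item (A-4) \textbf{(sign of the charge)} Either $C\geq0$, or $m$ is nondecreasing.
\end{itemize}

By (A-1), $K'$ is bounded on bounded sets, so $E$ is Lipschitz on bounded sets. We put $\Lambda_{\sigma}=m(\sigma)/\sigma$ and
\[
e_{0}=\inf_{C(u)>0}\frac{\|u\|^{2}}{2C(u)},\qquad\Lambda^{\ast}=\inf_{C(u)>0}\frac{E(u)}{C(u)},\qquad\sigma_{\ast}=\inf\{\sigma>0:\Lambda_{\sigma}<e_{0}\}.
\]
Thus $\sigma_{\ast}$ is finite exactly when the \textit{hylomorphy condition}
\begin{equation}
\Lambda^{\ast}<e_{0} \label{hylo}
\end{equation}
holds. We allow $\Lambda^{\ast}=-\infty$. In \cite{BF} the number $e_{0}$ is computed on a single cell; summing over the cells shows that ours is at least as large.

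If $a>0$, every $u\in\Gamma_{a}$ solves $E'(u)=\lambda C'(u)$ for a unique $\lambda$, the \textit{multiplier} of $u$. The minimizers with multiplier $e_{0}$ will turn out to be the only obstruction to compactness. We set
\[
\Theta=\{a>0:\text{some }u\in\Gamma_{a}\text{ has multiplier }e_{0}\},\qquad\theta=\sup(\Theta\cup\{0\}).
\]
The next two assumptions will be used only when they are mentioned.

\begin{itemize}
\item (B-1) \textbf{(exchange)} Let $a,b>0$, and let $u\in\Gamma_{a}$ and $v\in\Gamma_{b}$ have the same multiplier $\lambda$. Then there are $U_{n},w_{n}\in X$ such that
\[
C(U_{n})+C(w_{n})=a+b,\quad E(U_{n})+E(w_{n})\leq E(u)+E(v),\quad0<C(w_{n})\to0,
\]
and $U_{n}$ converges weakly to an element of $\Gamma_{a}$ with multiplier $\lambda$.

\item (B-2) \textbf{(concavity)} For some $c\geq0$ and $r\geq1$, $m(\sigma)+c\sigma$ is a concave function of $\sigma^{r}$.
\end{itemize}

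\subsection{The main theorems}

\begin{theorem}
\label{uno}Assume (A-0,...,A-4). Then $\Sigma\subset(\sigma_{\ast},\infty)$, and $\Sigma\cap(\sigma_{\ast},\sigma)$ contains an open interval for every $\sigma>\sigma_{\ast}$. In particular, $\Sigma\neq\varnothing$ if and only if (\ref{hylo}) holds.
\end{theorem}

\begin{theorem}
\label{due}Assume (A-0,...,A-4) and (B-1). Then
\begin{equation}
(\sigma_{\ast}+\theta,\infty)\subset\Sigma. \label{main}
\end{equation}
Moreover:

\begin{itemize}
\item if (\ref{hylo}) and (B-2) hold, then $\theta<\infty$, so every sufficiently large charge is admissible;

\item if $\Theta=\varnothing$, then $\Sigma=(\sigma_{\ast},\infty)$, and $\Gamma_{\sigma}=\varnothing$ for $0<\sigma<\sigma_{\ast}$.
\end{itemize}
\end{theorem}

The exchange property cannot be omitted.

\begin{proposition}
\label{contro}There are functionals $E,C$ on $H^{2}(\R,\mathbb{C})$ which satisfy (A-0,...,A-4), (B-2) and (\ref{hylo}), as well as the hypotheses of \cite[Theorem 6]{BF}, and for which $\Gamma_{2n}=\varnothing$ for every integer $n\geq2$.
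\end{proposition}

\subsection{Proof of the main theorems}

We begin with four lemmas, in which (A-0,...,A-4) are assumed. The first two are the concentration-compactness principle of Lions \cite{Li}, in the form that we need.

\begin{lemma}
\label{emme}The function $m$ is finite and continuous on $[0,\infty)$, $m(0)=0$, and
\begin{equation}
m(a+b)\leq m(a)+m(b),\qquad\lim_{\sigma\to0}\Lambda_{\sigma}=e_{0},\qquad\lim_{\sigma\to\infty}\Lambda_{\sigma}=\Lambda^{\ast}. \label{sub}
\end{equation}
The function $m(\sigma)-e_{0}\sigma$ is nonincreasing, and it vanishes exactly for $\sigma\leq\sigma_{\ast}$.
\end{lemma}

\textbf{Proof.} Applying (A-3) to a constant sequence, we get
\begin{equation}
u\neq0,\ C(u)\leq0\ \Longrightarrow\ E(u)>0, \label{pos}
\end{equation}
so $m(0)=0$. The multiples of a fixed state show that $m$ is locally bounded above. By (A-3), almost minimizers with bounded charges are then bounded. Multiplying them by constants, we see that $m$ is finite and locally Lipschitz on $(0,\infty)$.

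The states $tu$, $t\to0$, give $\limsup_{\sigma\to0}\Lambda_{\sigma}\leq e_{0}$. Conversely, let $0<C(u_{n})=\sigma_{n}\to0$ and $E(u_{n})\leq m(\sigma_{n})+\sigma_{n}^{2}$. Then $u_{n}\to0$ by (A-3), and so $E(u_{n})=(\frac{1}{2}+o(1))\|u_{n}\|^{2}\geq(e_{0}+o(1))\sigma_{n}$.

As $|z|\to\infty$, the energy and the charge of $u+T_{z}v$ tend to $E(u)+E(v)$ and $C(u)+C(v)$. Since $m$ is continuous, it is subadditive. Hence $m(b)\leq nm(b/n)\to e_{0}b$ and $m(a+b)\leq m(a)+e_{0}b$, which gives the last assertion. Finally, $m(\sigma)\leq km(a)+e_{0}a$ if $ka\leq\sigma<(k+1)a$. Thus $\limsup_{\sigma\to\infty}\Lambda_{\sigma}\leq\Lambda_{a}$ for every $a>0$.

$\square$

\begin{lemma}
\label{lions}A charge $\sigma>0$ is admissible if and only if
\begin{equation}
m(\sigma)<m(a)+m(\sigma-a)\quad\text{for all }a\in(0,\sigma). \label{strict}
\end{equation}
\end{lemma}

\textbf{Proof.} Assume (\ref{strict}), so that $m(\sigma)<e_{0}\sigma$. A minimizing sequence $u_{n}$ is bounded, and
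\[
K(u_{n})\leq E(u_{n})-e_{0}C(u_{n})\to m(\sigma)-e_{0}\sigma<0.
\]
By (A-2), after translations and along a subsequence, $u_{n}=u+w_{n}$ with $u\neq0$ and $w_{n}\wto0$. Put $a=C(u)$. Then $C(w_{n})\to\sigma-a$ and $E(w_{n})\to m(\sigma)-E(u)$.

If $a<\sigma$, we get $m(\sigma)\geq E(u)+m(\sigma-a)$. For $a>0$ this contradicts (\ref{strict}), and for $a\leq0$ it contradicts (\ref{pos}) and (A-4). So $a\geq\sigma$, with equality if $C\geq0$. By (A-4), $E(u)\geq m(a)\geq m(\sigma)$, and (A-3) gives $w_{n}\to0$.

Conversely, let $\sigma\in\Sigma$. Then $\Gamma_{\sigma}$ is bounded and compact up to translations, so weak limits of sequences in $\Gamma_{\sigma}$ lie in $\Gamma_{\sigma}\cup\{0\}$. Suppose that equality holds in (\ref{strict}) for some $a$, and fix $\eps>0$. If $u,v$ have charges $a,\sigma-a$ and energies close enough to the infima, then $\dist(u+T_{z}v,\Gamma_{\sigma})<\eps$ for all large $z$. Letting $|z|\to\infty$, we get $\dist(u,\Gamma_{\sigma}\cup\{0\})\leq\eps$. For small $\eps$ this is incompatible with $C(u)=a$.

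$\square$

\begin{lemma}
\label{molt}Let $a,b>0$ and let $u\in\Gamma_{a}$ have multiplier $\lambda$. Then
\begin{equation}
m(a+t)\leq m(a)+\lambda t+o(t)\quad\text{as }t\to0. \label{tang}
\end{equation}
Moreover:

(i) $\lambda\leq e_{0}$, with equality if $m(a+b)=m(a)+e_{0}b$;

(ii) if $m(a+b)=m(a)+m(b)$, every element of $\Gamma_{b}$ has multiplier $\lambda$.
\end{lemma}

\textbf{Proof.} The states $\sqrt{1+t/a}\,u$ give (\ref{tang}). Since $m(\sigma)-e_{0}\sigma$ is nonincreasing, (\ref{tang}) with $t<0$ gives $\lambda\leq e_{0}$. If this function is constant on $[a,a+b]$, then $t>0$ gives $\lambda\geq e_{0}$. For (ii), insert (\ref{tang}) in $m(a+b)\leq m(a+t)+m(b-t)$ and use both signs of $t$.

$\square$

\begin{lemma}
\label{pezzo}For every $\sigma>\sigma_{\ast}$ there is $b\in\Sigma$, $b\leq\sigma$, such that
\begin{equation}
m(\sigma)=m(b)+m(\sigma-b),\qquad\Lambda_{b}\leq\Lambda_{\sigma}. \label{bb}
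\end{equation}
\end{lemma}

\textbf{Proof.} The set of $b\in(0,\sigma]$ which satisfy (\ref{bb}) contains $\sigma$. It is compact by Lemma \ref{emme}, since $\Lambda_{\sigma}<e_{0}$. Let $b$ be its least element. If $b\notin\Sigma$, then $b=b_{1}+b_{2}$ with $b_{1},b_{2}>0$, $m(b)=m(b_{1})+m(b_{2})$ and, say, $\Lambda_{b_{1}}\leq\Lambda_{b}$. By subadditivity $b_{1}$ satisfies (\ref{bb}) too, which is impossible.

$\square$

\textbf{Proof of Th.\ \ref{uno}.} Since $m$ is linear on $[0,\sigma_{\ast}]$, Lemma \ref{lions} gives $\Sigma\subset(\sigma_{\ast},\infty)$. Let $\sigma>\sigma_{\ast}$ and, as in \cite{BF}, let $\bar{\sigma}$ be the least minimum point of $\Lambda_{\tau}$ on $(0,\sigma]$. Then $\bar{\sigma}$ satisfies (\ref{strict}). By (\ref{tang}) with $t<0$, every element of $\Gamma_{\bar{\sigma}}$ has multiplier $\lambda\leq\Lambda_{\bar{\sigma}}<e_{0}$. It is enough to show that $\bar{\sigma}$ is interior to $\Sigma$.

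Otherwise there are $a_{n}\geq\tau_{n}>0$ with $a_{n}+\tau_{n}\to\bar{\sigma}$ and $m(a_{n}+\tau_{n})=m(a_{n})+m(\tau_{n})$. By (\ref{strict}), $\tau_{n}\to0$. Take $u_{n}$ with $C(u_{n})=a_{n}$ and $E(u_{n})\leq m(a_{n})+\tau_{n}^{2}$. We may suppose that $u_{n}\to u\in\Gamma_{\bar{\sigma}}$. If $\lambda$ is the multiplier of $u$, the states $\sqrt{1+\tau_{n}/a_{n}}\,u_{n}$ give
\[
m(\tau_{n})=m(a_{n}+\tau_{n})-m(a_{n})\leq(\lambda+o(1))\tau_{n}.
\]
This contradicts $\Lambda_{\tau_{n}}\to e_{0}$.

$\square$

\textbf{Proof of Th.\ \ref{due}.} Let $\sigma>\sigma_{\ast}$, $\sigma\notin\Sigma$, and set
\[
\mathcal{A}=\{a\in(0,\sigma):\Gamma_{a}\neq\varnothing,\ m(\sigma)=m(a)+m(\sigma-a)\}.
\]
By Lemma \ref{pezzo}, $\mathcal{A}\neq\varnothing$. Steps 1 and 2 will show that $\theta\geq\sigma-\sigma_{\ast}$, which is (\ref{main}).

Step 1. We prove that $\mathcal{A}\subset\Theta$. Let $a\in\mathcal{A}$ and let $u\in\Gamma_{a}$ have multiplier $\lambda$. If $\sigma-a\leq\sigma_{\ast}$, then $\lambda=e_{0}$ by Lemma \ref{molt}(i).

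If $\sigma-a>\sigma_{\ast}$, let $b$ be given by Lemma \ref{pezzo} applied to $\sigma-a$, and take $v\in\Gamma_{b}$. Then
\begin{equation}
m(\sigma)=m(a)+m(b)+m(\sigma-a-b), \label{tre}
\end{equation}
and subadditivity forces $m(a+b)=m(a)+m(b)$. So $v$ has multiplier $\lambda$, and (B-1) applies. With $\tau_{n}=C(w_{n})$ and $n$ large,
\begin{equation}
m(a+b)\leq m(a+b-\tau_{n})+m(\tau_{n})\leq E(U_{n})+E(w_{n})\leq m(a+b). \label{chain}
\end{equation}
Hence $U_{n}$ and $w_{n}$ are minimizers for their own charges. By Lemma \ref{molt}(ii) they have a common multiplier $\lambda_{n}$. Testing $E'(U_{n})=\lambda_{n}C'(U_{n})$ with the weak limit of $U_{n}$ and using (A-1), we find $\lambda_{n}\to\lambda$. On the other hand $w_{n}\to0$ by (A-3), so
\[
2\lambda_{n}\tau_{n}=\langle E'(w_{n}),w_{n}\rangle=(1+o(1))\|w_{n}\|^{2}\geq(2e_{0}+o(1))\tau_{n}.
\]
Together with Lemma \ref{molt}(i), this gives $\lambda=e_{0}$.

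Step 2. We prove that $\bar{a}:=\sup\mathcal{A}\geq\sigma-\sigma_{\ast}$. If not, the second case of Step 1 occurs for every $a\in\mathcal{A}$. By (\ref{tre}), (\ref{chain}) and subadditivity,
\[
m(\sigma)\geq m(a+b-\tau_{n})+m(\sigma-a-b+\tau_{n}).
\]
So $a+b-\tau_{n}\in\mathcal{A}$, and therefore $b\leq\bar{a}-a$. Now let $a\to\bar{a}$. Then $b\to0$ and $\Lambda_{b}\to e_{0}$. This is absurd, because $\Lambda_{b}\leq\Lambda_{\sigma-a}\to\Lambda_{\sigma-\bar{a}}<e_{0}$.

Step 3. Assume (\ref{hylo}) and (B-2). Fix $M>\sigma_{\ast}$ and let $a\in\Theta$, $a>M$. By concavity, the local bound (\ref{tang}) becomes global:
\[
m(ta)+cta\leq m(a)+ca+(e_{0}+c)\,a\,\frac{t^{r}-1}{r}\qquad(t>0).
\]
For $t=1-M/a$ this reads $m(a-M)\leq m(a)-e_{0}M+O(1/a)$. By subadditivity $0<e_{0}M-m(M)\leq O(1/a)$, so $\Theta$ is bounded.

The assertion for $\Theta=\varnothing$ follows from (\ref{main}), Theorem \ref{uno} and Lemma \ref{molt}(i).

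$\square$

\textbf{Proof of Prop.\ \ref{contro}.} Let $g:[0,\infty)\to[0,3]$ be smooth and compactly supported, with $g(t)=2t$ for $t\leq1$. Writing $g$ for $g(|u|^{2})$, we put $C(u)=\int|u|^{2}$ and
\begin{align*}
E(u) & =\int\left(|u''+gu|^{2}+2|u'|^{2}+(7-2g)|u|^{2}\right)dx\\
& =6C(u)+\int|u''-u+gu|^{2}dx.
\end{align*}
The first density is comparable with its quadratic part $|u''|^{2}+2|u'|^{2}+7|u|^{2}$. This gives coercivity. Also $e_{0}=7$, both with our definition and with that of \cite{BF}. The density of $K$ is $2g\operatorname{Re}(\bar{u}u'')+(g^{2}-2g)|u|^{2}$. It is smooth and affine in $u''$, and $|K(u)|\leq c\|u\|_{\infty}^{2}\|u\|^{2}$. Since weak convergence in $H^{2}$ implies locally uniform convergence, we get (A-1), (A-2), and the local compactness and boundedness required in \cite{BF}.

If $C(u)=1$, the function $k(\sigma)=K(\sqrt{\sigma}u)$ satisfies $|k'|+\sigma|k''|\leq c_{1}\|u\|$. So $F(\sigma)=E(\sqrt{\sigma}u)+\frac{1}{2}c_{1}^{2}\sigma$ satisfies $\sigma F''\leq F'$, that is, it is concave in $\sigma^{2}$. Taking the infimum over $u$ gives (B-2).

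The function $\operatorname{sech}x$ has charge $2$ and solves $u''-u+gu=0$. Thus $\Lambda^{\ast}=6$ and, by subadditivity, $m(2n)=12n$. Any $u\in\Gamma_{2n}$ must then solve the same equation. Its first integrals give $\operatorname{Im}(\bar{u}u')=0$, and $|u'|^{2}=|u|^{2}-|u|^{4}$ where $|u|\leq1$. At a point where $0<|u|<1$, $u$ therefore has the Cauchy data of some $e^{i\alpha}\operatorname{sech}(x-x_{0})$. So it coincides with this function, and $n=1$.

$\square$

\subsection{Dynamical consequences\label{dyn}}

\begin{theorem}
\label{stab}Assume (A-0,...,A-4), and let $\gamma_{t}$ be a flow which preserves $E$ and $C$. Then there are hylomorphic solitons of every charge $\sigma\in\Sigma$.
\end{theorem}

\textbf{Proof.} For (i) of Definition \ref{ds} we use the argument of \cite{CL}. If $\dist(u_{n},\Gamma_{\sigma})\to0$ and $t_{n}\in\R$, then $\gamma_{t_{n}}u_{n}$ is minimizing, so its distance from $\Gamma_{\sigma}$ tends to $0$.

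For (ii), let $2\eps=\inf_{\Gamma_{\sigma}}\|u\|>0$. Since $\sigma\in\Sigma$, the set $\Gamma_{\sigma}$ is covered by the translates of finitely many closed balls of radius $\eps$ with centers in $\Gamma_{\sigma}$. Let $\mathcal{K}$ be the part of $\Gamma_{\sigma}$ in these balls. If $v_{n}\in\mathcal{K}$, some $T_{z_{n}}v_{n}$ converges along a subsequence. The $z_{n}$ are bounded, since otherwise $0$ would be a weak limit of points of one of the balls. So $\mathcal{K}$ is compact.

$\square$

\section{The nonlinear Schr\"{o}dinger equation\label{SSE}}

Let $N\geq2$. We consider
\begin{equation}
i\partial_{t}\psi=-\frac{1}{2}\Delta\psi+\frac{1}{2}W'(x,|\psi|)\frac{\psi}{|\psi|},\qquad W(x,s)=V(x)s^{2}+R(x,s), \label{NS}
\end{equation}
where the prime denotes $\partial_{s}$. Here $X=H^{1}(\R^{N},\mathbb{C})$ and
\begin{equation}
E(\psi)=\int\left(\frac{1}{2}|\nabla\psi|^{2}+W(x,|\psi|)\right)dx,\qquad C(\psi)=\int|\psi|^{2}dx. \label{en}
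\end{equation}
A minimizer $u$ with multiplier $\lambda$ gives the standing wave $u(x)e^{-i\lambda t}$.

\subsection{Existence results}

The assumptions on $W$ are the following.

\begin{itemize}
\item (W-i) \textbf{(Lattice invariance)} $V\in L^{\infty}$. The functions $V$ and $R(\cdot,s)$ are measurable and invariant under $x\mapsto x+Az$, $z\in\Z^{N}$, where $A$ is an invertible matrix.

\item (W-ii) \textbf{(Growth)} $R(x,\cdot)\in C^{1}[0,\infty)$ and $R(x,0)=0$. There is $p>2$, with $(N-2)p\leq2N$, such that $|R'(x,s)|\leq\eps s+c_{\eps}s^{p-1}$ for every $\eps>0$.

\item (W-iii) \textbf{(Lower bound)} $R(x,s)\geq-c(s^{2}+s^{p_{0}})$ for some $p_{0}\in(2,2+4/N)$.
\end{itemize}

We take $T_{z}u=u(\cdot+Az)$, $Q=A[0,1)^{N}$ and $Q_{z}=Q+Az$. Adding a constant to $V$ changes none of $\Sigma,\Gamma_{\sigma},\sigma_{\ast},\Theta$, so we may suppose $\inf V>0$ and use the norm $\|u\|^{2}=\int(|\nabla u|^{2}+2V|u|^{2})$. Then $e_{0}$ is the bottom $\mu$ of the spectrum of $-\frac{1}{2}\Delta+V$. It is well known that there is a positive periodic function $\phi\in C^{1}$ with $-\frac{1}{2}\Delta\phi+V\phi=\mu\phi$. We normalize it by $\int_{Q}\phi^{2}=1$.

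\begin{theorem}
\label{sch}Assume (W-i,...,W-iii) and (\ref{hylo}). Assume also that either

(a) $R$ does not depend on $x$, or

(b) for some $c\geq0$ and $r\geq1$, $W(x,s)+cs^{2}$ is a concave function of $s^{2r}$.

\noindent Then there is $\sigma_{0}$ such that every $\sigma\geq\sigma_{0}$ is admissible. Hence (\ref{NS}) has hylomorphic solitons of every charge $\sigma\geq\sigma_{0}$.
\end{theorem}

\begin{remark}
\label{check}Cutting off a nonzero periodic function $v\in C^{1}$ outside a large ball, we get
\[
\Lambda^{\ast}\leq\frac{\int_{Q}\left(\frac{1}{2}|\nabla v|^{2}+W(x,|v|)\right)dx}{\int_{Q}|v|^{2}dx}.
\]
With $v$ constant, (\ref{hylo}) follows if $\sup_{x}W(x,s)/s^{2}<\inf V$ for some $s$. This is the case in \cite[Theorems 15 and 20]{BF}. In particular, (a) covers all the Schr\"odinger equations treated there. With $v=t\phi$, (\ref{hylo}) follows if $\int_{Q}R(x,t\phi)dx<0$ for some $t>0$. So it holds for every $V$ if $R$ is negative for small $s$.
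\end{remark}

The proof rests on two lemmas.

\begin{lemma}
\label{ver}Under (W-i,...,W-iii), assumptions (A-0,...,A-4) and (B-1) hold.
\end{lemma}

\textbf{Proof.} Here $K(u)=\int R(x,|u|)$. Assumptions (A-0) and (A-1) follow from (W-ii), the theorems of Sobolev and Rellich, and the Brezis-Lieb lemma \cite{BL}. A sequence as in (A-2) tends to $0$ in $L^{p_{0}}$ by Lions' lemma \cite{Li}. Since $R\geq-\eps s^{2}-c_{\eps}s^{p_{0}}$, this gives (A-2). The same bound and the Gagliardo-Nirenberg inequality give (A-3), and (A-4) is clear.

Let $u\in\Gamma_{a}$ have multiplier $\lambda$. Since $|\nabla|u||\leq|\nabla u|$, we have $|u|\in\Gamma_{a}$ and $\|\nabla|u|\|_{2}=\|\nabla u\|_{2}$. As $2\lambda a=\langle E'(u),u\rangle$, the multiplier of $|u|$ is again $\lambda$. So we may take $u\geq0$, and
\begin{equation}
-\Delta u+2(V-\lambda)u+R'(x,u)=0. \label{EL}
\end{equation}
By elliptic regularity (\cite{BK}, \cite{GT}), $u\in W^{2,k}(\R^{N})$ for all $k\in[2,\infty)$. Thus $u$ is $C^{1}$ and tends to $0$ at infinity. By the strong maximum principle, $u>0$.

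Now let $u,v>0$ be as in (B-1), let $|z_{n}|\to\infty$, and put
\[
U_{n}=\max(u,T_{z_{n}}v),\qquad w_{n}=\min(u,T_{z_{n}}v).
\]
At almost every point, the densities of $U_{n},w_{n}$ are those of $u,T_{z_{n}}v$ in some order. So the sum of the energies and the sum of the charges are unchanged. Moreover $0<C(w_{n})\leq\int u\,T_{z_{n}}v\to0$, and $U_{n}=u+T_{z_{n}}v-w_{n}\wto u$.

$\square$

\begin{lemma}
\label{theta}Assume (W-i,...,W-iii) and (\ref{hylo}). If $R$ does not depend on $x$, then $\theta<\infty$.
\end{lemma}

\textbf{Proof.} Suppose that there are positive $u_{n}\in\Gamma_{\sigma_{n}}$ with multiplier $\mu$ and $\sigma_{n}\to\infty$. Put $S=E-\mu C$, so that $S'(u_{n})=0$.

Step 1. We prove that $R(s)\geq-cs^{2}$ for some $c$. Fix $n$ and let $k=1+\|V-\mu\|_{\infty}$. By (\ref{EL}), $u_{n}$ is a supersolution of the autonomous equation
\begin{equation}
-\Delta v+2kv+R'(v)=0. \label{auto}
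\end{equation}
We use the classical truncation method. For real $v\in H^{1}$ put
\[
I(v)=\int\left(\frac{1}{2}|\nabla v|^{2}+kv^{2}+\int_{0}^{v(x)}R'\big(\min(t_{+},u_{n}(x))\big)dt\right)dx.
\]
The inner integrand is bounded by a multiple of $u_{n}(x)$, which is in $L^{2}$. So $I$ is coercive and weakly lower semicontinuous, and it has a minimum point $v$. Testing with $v_{-}$ and $(v-u_{n})_{+}$, we get $0\leq v\leq u_{n}$. Thus $v$ solves (\ref{auto}), and Pohozaev's identity (see \cite{BeL}) gives $I(v)=\frac{1}{N}\int|\nabla v|^{2}$. Therefore
\[
0\leq I(v)\leq I(u_{n})\leq E(u_{n})+k\sigma_{n}.
\]
By (\ref{sub}), $\Lambda^{\ast}\geq-k$. The claim follows, since $\Lambda^{\ast}\leq\|V\|_{\infty}+R(s)/s^{2}$ by Remark \ref{check}. As $E(u_{n})\leq\mu\sigma_{n}$, we also get
\begin{equation}
\|u_{n}\|^{2}+\int|R(u_{n})|\,dx\leq c\sigma_{n}. \label{bound}
\end{equation}

Step 2. Fix $M>\sigma_{\ast}$. Along a subsequence, we shall find $v_{n}$ such that
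\begin{equation}
C(v_{n})=\sigma_{n}-M+o(1),\qquad S(v_{n})\leq S(u_{n})+o(1). \label{remove}
\end{equation}
This is a contradiction, because subadditivity gives $S(u_{n})\leq S(v_{n})+m(M)-\mu M+o(1)$, and $m(M)<\mu M$. We distinguish two cases.

Case 1: $\sup_{z}\int_{Q_{z}}u_{n}^{2}$ is not $o(\sigma_{n})$. After translations, we may suppose that $f_{n}=u_{n}/\sqrt{\sigma_{n}}\wto f\neq0$ in $H^{1}$. Since $f^{2}$ is not constant, there is a vector field $\xi\in C_{0}^{\infty}$ with $\int f^{2}\diver\xi=-1$. For small $t$ put
\[
\Phi_{t}(x)=x+t\xi(x),\qquad h_{n}(t)=S(u_{n}\circ\Phi_{t}^{-1})/\sigma_{n}.
\]
We have $h_{n}'(0)=0$, because $u_{n}\in H^{2}$ and $S'(u_{n})=0$. By a change of variables and (\ref{bound}), the gradient term and the $R$ term of $h_{n}$ have uniformly bounded second derivatives. The derivative of the remaining term is
\[
-\int(V\circ\Phi_{t}-\mu)\,\nabla(f_{n}^{2})\cdot(D\Phi_{t})^{-1}\xi\,\det D\Phi_{t}\,dx.
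\]
Here $\nabla(f_{n}^{2})$ is bounded in $L^{\kappa}$, where $\kappa=2p/(p+2)>1$, and $V\circ\Phi_{t}\to V$ in $L_{loc}^{\kappa'}$. So $h_{n}'(t)\to0$ as $t\to0$, uniformly in $n$. Take $t_{n}=M/\sigma_{n}$ and $v_{n}=u_{n}\circ\Phi_{t_{n}}^{-1}$. Then $S(v_{n})-S(u_{n})=o(\sigma_{n}t_{n})=o(1)$, and
\[
C(v_{n})=\sigma_{n}\int f_{n}^{2}\det D\Phi_{t_{n}}dx=\sigma_{n}-M+o(1).
\]

Case 2: $\sup_{z}\int_{Q_{z}}u_{n}^{2}=o(\sigma_{n})$. Now we take a little charge from each of many cells at the edge of $u_{n}$. Put $\bar{u}_{n}=\min(u_{n},1)$.

First we find these cells. The quadratic part of $S$ is nonnegative. So, by (\ref{sub}) and (\ref{hylo}), $\int R(u_{n})\leq-2\delta\sigma_{n}$ for some $\delta>0$ and all large $n$. Choose $\eps\in(0,1)$ such that $R(s)\geq-\delta s^{2}$ on $[0,\eps]$. By Step 1, $\int_{\{u_{n}>\eps\}}u_{n}^{2}\geq c_{1}\sigma_{n}$ with $c_{1}>0$. The inequalities of H\"older and Sobolev give
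\[
\int_{Q_{z}\cap\{u_{n}>\eps\}}u_{n}^{2}\,dx\leq c\,|Q_{z}\cap\{u_{n}>\eps\}|^{1-2/p}\,\|u_{n}\|_{H^{1}(Q_{z})}^{2}.
\]
Hence, by (\ref{bound}), there is $\eta\in(0,1)$ such that the cells on which the mean of $\bar{u}_{n}$ exceeds $\eta$ carry a charge of at least $c_{1}\sigma_{n}/2$. In the present case their number must tend to infinity.

A point of $\Z^{N}$ is determined by the two lines through it which are parallel to the first two axes; here we use $N\geq2$. So, for one of these two directions, the indices of our cells lie on $k_{n}\to\infty$ distinct lines. Slide one cell continuously to infinity along each line. The mean of $\bar{u}_{n}$ on it tends to $0$. We thus obtain $k_{n}$ disjoint sets $Q+y_{j}$, $y_{j}\in\R^{N}$, on each of which the mean of $\bar{u}_{n}$ is exactly $\eta$.

Next, test (\ref{EL}) with $\chi^{2}(1-\bar{u}_{n})$, where $\chi\in C_{0}^{\infty}$. Only the set $\{u_{n}<1\}$ contributes, and we obtain
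\[
\int\chi^{2}|\nabla\bar{u}_{n}|^{2}dx\leq c\int(\chi^{2}+|\nabla\chi|^{2})dx.
\]
So $\|\bar{u}_{n}\|_{H^{1}(Q+y_{j})}\leq c_{2}$, uniformly in $n$ and $j$. Let $\zeta:\R^{N}\to[0,1]$ be Lipschitz, positive in the interior of $Q$ and zero elsewhere. The functions $w:Q\to[0,1]$ with mean $\eta$ and $\|w\|_{H^{1}(Q)}\leq c_{2}$ form a compact subset of $L^{2}(Q)$. None of them takes only the values $0$ and $1$. So $\int\zeta w^{2}(1-w)\geq c_{3}>0$ for all of them. Consequently
\[
\varphi_{n}=\bar{u}_{n}(1-\bar{u}_{n})\sum_{j=1}^{k_{n}}\zeta(\cdot-y_{j})
\]
vanishes where $u_{n}\geq1$ and satisfies
\[
0\leq\varphi_{n}\leq u_{n},\qquad\|\varphi_{n}\|^{2}\leq ck_{n},\qquad P_{n}:=\int u_{n}\varphi_{n}\,dx\geq c_{3}k_{n}.
\]
Take $t_{n}=M/(2P_{n})$ and $v_{n}=u_{n}-t_{n}\varphi_{n}$. Since $t_{n}\|\varphi_{n}\|\to0$, we have $C(v_{n})=\sigma_{n}-M+o(1)$. Since $R'$ is continuous and $R'(s)=o(s)$,
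\[
\omega(t):=\sup\left\{\frac{|R'(s')-R'(s)|}{s}:0<s\leq1,\ (1-t)s\leq s'\leq s\right\}
\]
tends to $0$ with $t$. Using $S'(u_{n})=0$, we conclude that
\[
S(v_{n})-S(u_{n})\leq ct_{n}^{2}\|\varphi_{n}\|^{2}+\omega(t_{n})t_{n}P_{n}\to0.
\]
So (\ref{remove}) holds in this case too.

$\square$

\textbf{Proof of Th.\ \ref{sch}.} By Lemma \ref{ver} and Theorems \ref{due} and \ref{stab}, we only need $\theta<\infty$. In case (a) this is Lemma \ref{theta}. In case (b), $E(\sqrt{\sigma}u)+c\sigma$ is concave in $\sigma^{r}$ whenever $C(u)=1$, and the infimum over $u$ gives (B-2).

$\square$

\subsection{The exact range of charges}

\begin{theorem}
\label{sharp}Let $N\geq2$ and $q>1$, and consider the condition
\begin{equation}
R'(x,s)\leq cs^{q}\quad\text{for }0\leq s\leq1. \label{qq}
\end{equation}

(i) Assume (\ref{range}), (W-i,...,W-iii) and (\ref{qq}). Then $\Sigma=(\sigma_{\ast},\infty)$, and $\Gamma_{\sigma}=\varnothing$ for $0<\sigma<\sigma_{\ast}$.

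(ii) If (\ref{range}) fails, there is $W\geq0$, with $V$ smooth and $R$ independent of $x$, which satisfies (W-i,...,W-iii) and (\ref{qq}) and for which
\[
\sigma_{\ast}<1,\qquad\Gamma_{\sigma}=\varnothing\quad\text{for }1.3\leq\sigma\leq1.5.
\]
\end{theorem}

\begin{remark}
In (ii) there are admissible charges on both sides of the gap, by Theorems \ref{uno} and \ref{sch}. Part (i) applies in dimensions $2,3,4$ whenever $R'=O(s^{3})$, or $R'\leq0$ for small $s$. For instance, it covers the cubic-quintic equation, $R=-s^{4}+s^{6}$, in $\R^{2}$ and $\R^{3}$ with any bounded periodic $V$. There $\sigma_{\ast}<\infty$ by Remark \ref{check}.
\end{remark}

We have to decide whether (\ref{EL}) with $\lambda=\mu$ can have a positive solution in $L^{2}$. Liouville theorems for positive supersolutions in dimension $N\leq4$ are used to control multipliers in \cite{Ik} and, for periodic potentials, in \cite{HIJ}. Our solutions need not be supersolutions of the linear equation, since $R'$ may be positive. We shall use barriers, built from the correctors of homogenization theory \cite{BLP}. Put
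\[
\cL g=\phi^{-1}\big(-\Delta+2(V-\mu)\big)(\phi g)=-\phi^{-2}\diver(\phi^{2}\nabla g).
\]
Let $g_{1},g_{2}\geq0$ tend to $0$ at infinity, let $c_{0}>0$, and let $D$ be compact. The weak maximum principle on the set $\{g_{1}>g_{2}\}\setminus D$ gives the following comparison rule:
\begin{equation}
\left.
\begin{array}{c}
\cL g_{1}+c_{0}g_{1}^{q}\leq0\leq\cL g_{2}+c_{0}g_{2}^{q}\ \text{ outside }D\\
g_{1}\leq g_{2}\ \text{ on }\partial D
\end{array}
\right\}\ \Longrightarrow\ g_{1}\leq g_{2}\ \text{ outside }D. \label{comp}
\end{equation}

\begin{lemma}
\label{barrier}There are $r_{0}>0$ and a positive function $Z$ on $\{|x|\geq r_{0}\}$, tending to $0$ at infinity, with the following property for every $c_{0}>0$.

If (\ref{range}) holds, then $Z\notin L^{2}$ and $\cL(tZ)+c_{0}(tZ)^{q}\leq0$ for all small $t>0$.

If (\ref{range}) fails, then $Z\in L^{2}$ and $\cL(tZ)+c_{0}(tZ)^{q}\geq0$ for all large $t$.
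\end{lemma}

\textbf{Proof.} Write $\cL=-\Delta-b\cdot\nabla$ with $b=2\nabla\phi/\phi$. If $f$ is bounded and periodic and $\int_{Q}\phi^{2}f=0$, the equation $\cL\chi=f$ has a periodic solution, which lies in $W_{loc}^{2,k}$ for every $k<\infty$. So we can solve
\[
\cL\chi_{i}=b_{i},\qquad\cL\chi_{ij}=\delta_{ij}+2\partial_{j}\chi_{i}+b_{j}\chi_{i}-a_{ij},
\]
where
\[
a_{ij}=\int_{Q}\phi^{2}(\delta_{ij}+\partial_{j}\chi_{i})\,dx=\int_{Q}\phi^{2}\,\nabla(x_{i}+\chi_{i})\cdot\nabla(x_{j}+\chi_{j})\,dx.
\]
The matrix $a=(a_{ij})$ is positive definite. For a smooth function $F$ put
\[
Z=F+\sum_{i}\chi_{i}\partial_{i}F+\sum_{i,j}\chi_{ij}\partial_{ij}F.
\]
The product rule gives $\cL Z=-\sum a_{ij}\partial_{ij}F+O(|D^{3}F|+|D^{4}F|)$. We take $F$ to be a function of $\rho=|a^{-1/2}x|$ with $|D^{k}F|=O(\rho^{-k}F)$ for $k\leq4$. Then $Z/F\to1$ at infinity, and
\[
\cL Z=-F''-\frac{N-1}{\rho}F'+O(\rho^{-3}F).
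\]
For $F=\rho^{-\beta}$ the main term is $\beta(N-2-\beta)\rho^{-\beta-2}$. We choose:

\begin{itemize}
\item $F=\rho^{-N/2}$, if $N\leq3$ and $q\geq1+4/N$;

\item $F=\rho^{-2}+\rho^{-2-\delta}$ with $0<\delta<\min(1,2q-4)$, if $N=4$ and $q>2$;

\item $F=\rho^{-2/(q-1)}$, if $N\leq4$ and $q<1+4/N$;

\item $F=\rho^{-2}/\log\rho$, if $N=4$ and $q=2$; the main term is then $O(F^{2})$;

\item $F=\rho^{-\beta}$ with $N/2<\beta<N-2$, if $N\geq5$.
\end{itemize}

In the first two cases $Z\notin L^{2}$ and $\cL Z\leq-cZ^{q}$ for large $\rho$, with $c>0$. In the other three $Z\in L^{2}$ and $\cL Z\geq-cZ^{q}$ for large $\rho$. Since $q>1$, the lemma follows.

$\square$

\textbf{Proof of Th.\ \ref{sharp}(i).} By Theorem \ref{due} and Lemma \ref{ver}, it suffices to show that $\Theta=\varnothing$. Otherwise (\ref{EL}) has a positive solution $u\in H^{1}$ with $\lambda=\mu$. By (\ref{qq}), $g=u/\phi$ satisfies $\cL g+c_{0}g^{q}\geq0$ outside a large ball. Then (\ref{comp}) gives $g\geq tZ$ there, for some $t>0$. This is impossible, since $g\in L^{2}$.

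$\square$

\textbf{Proof of Th.\ \ref{sharp}(ii).} We construct an example with $\mu=0$ and $|R'(s)|\leq cs$. Adding a constant to $V$ then makes $W\geq0$.

Step 1. We build a lattice of wells, each of which prefers a charge close to $1$. Let $\phi_{\infty}=\pi^{-N/4}e^{-|x|^{2}/2}$. Let $G$ be smooth and compactly supported on $[0,\infty)$, and equal to $\alpha_{1}s^{2}-\alpha_{2}s^{4}+\alpha_{3}s^{6}$ on $[0,2]$. We choose $\alpha_{1},\alpha_{2},\alpha_{3}>0$ so that
\[
\int G(\sqrt{\tau}\phi_{\infty})\,dx=e(\tau):=\tau\left((\tau-1)^{2}-10^{-3}\right)\quad\text{for }0\leq\tau\leq4.
\]
Suppose that $\tau_{z}\geq0$ and $\sum\tau_{z}\in[1.3,1.5]$. At most one $\tau_{z}$ lies in $(0.8,1.2)$, and the others add up to at least $0.1$. Hence
\begin{equation}
\sum_{z}e(\tau_{z})\geq0.04\cdot0.1-1.5\cdot10^{-3}=2.5\cdot10^{-3}. \label{disc}
\end{equation}

For large $\ell$ we use the lattice $\ell\Z^{N}$ and the centered cell $Q=[-\ell/2,\ell/2)^{N}$. Put
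\[
\phi=c_{\ell}\sum_{z}\phi_{\infty}(\cdot-\ell z),\qquad\int_{Q}\phi^{2}dx=1,\qquad V=\frac{\Delta\phi}{2\phi}.
\]
Then $\mu=0$. On $Q$, the ratio $\phi/\phi_{\infty}$ lies between two positive constants independent of $\ell$, and $\phi1_{Q}\to\phi_{\infty}$ in $L^{2}$ as $\ell\to\infty$. The energy with $R=\eps G$ is
\[
E_{0}(u)=\int\left(\frac{1}{2}\phi^{2}|\nabla(u/\phi)|^{2}+\eps G(|u|)\right)dx.
\]
We denote its infimum at charge $\sigma$ by $m_{0}(\sigma)$.

Let $u\geq0$ have charge in $[1.3,1.5]$. Put $g=u/\phi$, $\tau_{z}=\int_{Q_{z}}u^{2}$, $\bar{g}_{z}=\int_{Q_{z}}g\phi^{2}$ and $d_{z}=\|u-\sqrt{\tau_{z}}\phi\|_{L^{2}(Q_{z})}$. Since $0\leq\bar{g}_{z}\leq\sqrt{\tau_{z}}$,
\[
d_{z}^{2}\leq2(\tau_{z}-\bar{g}_{z}^{2})=2\inf_{t}\int_{Q_{z}}(g-t)^{2}\phi^{2}dx\leq c\int_{Q_{z}}|\nabla g|^{2}\phi^{2}dx.
\]
The constant does not depend on $\ell$, because the Poincar\'e inequality for the weight $\phi_{\infty}^{2}$ holds on every convex set with the same constant \cite{BrL}. Also, since $|G'(s)|\leq cs$,
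\[
\int_{Q_{z}}G(u)\,dx\geq e(\tau_{z})-c\sqrt{\tau_{z}}\,d_{z}-c\tau_{z}\|\phi1_{Q}-\phi_{\infty}\|_{2}.
\]
Summing over $z$, and using Young's inequality and (\ref{disc}), we get
\[
E_{0}(u)\geq\eps\left(2.5\cdot10^{-3}-c\eps-c\|\phi1_{Q}-\phi_{\infty}\|_{2}\right).
\]
On the other hand, let $\zeta\in C_{0}^{\infty}((-\frac{1}{2},\frac{1}{2})^{N})$ with $\zeta(0)=1$. The function $\zeta(x/\ell)\phi(x)$, normalized in $L^{2}$, has energy tending to $\eps e(1)<0$ as $\ell\to\infty$. We can therefore fix $\eps$, and then $\ell$, so that
\begin{equation}
m_{0}(1)<0,\qquad m_{0}\geq10^{-3}\eps\quad\text{on }[1.3,1.5]. \label{base}
\end{equation}

Step 2. We remove the quadratic part of $G$ at very small amplitudes. Fix $s_{1}\in(0,1)$ such that $G'(s)\geq s$ on $[0,s_{1}]$. Let $\vartheta$ be smooth on $(0,\infty)$ and equal to $t^{q-1}$ near $0$, with $\min(1,t^{q-1})\leq\vartheta(t)\leq1$. For $0<\nu<s_{1}$ put
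\[
R_{\nu}(s)=\eps\int_{0}^{s}G'(t)\vartheta(t/\nu)\,dt.
\]
Then (W-i,...,W-iii) and (\ref{qq}) hold. With constants independent of $\nu$,
\begin{equation}
|R_{\nu}'|\leq cs,\qquad R_{\nu}'\geq\eps s^{q}\text{ on }[0,s_{1}],\qquad0\leq\eps G-R_{\nu}\leq c\min(s,\nu)^{2}. \label{rnu}
\end{equation}
Let $m_{\nu}$ be the corresponding infimum. By Lemma \ref{emme}, $m_{\nu}\leq0$. Also $m_{\nu}(1)\leq m_{0}(1)<0$, so $\sigma_{\ast}<1$.

Suppose that there is a minimizer $u>0$ with charge in $[1.3,1.5]$. By Lemma \ref{molt} its multiplier is at most $0$, so
\begin{equation}
-\Delta u+2Vu+R_{\nu}'(u)\leq0. \label{subsol}
\end{equation}
In what follows all constants are independent of $\nu$ and $u$. We have $-\Delta u\leq cu$, and hence $u(x)^{2}\leq c\int_{B(x,1)}u^{2}$ by \cite[Theorem 8.17]{GT}. So $u\leq c$, and the set $\{u>s_{1}\}$ contains only a bounded number of points at mutual distance at least $2$. This set is therefore contained in a union $D$ of $k$ closed balls $\bar{B}(y_{j},r_{1})$, where $y_{j}\in\ell\Z^{N}$ and where $k$ and $r_{1}\geq r_{0}$ are constants.

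By (\ref{rnu}) and (\ref{subsol}), $g=u/\phi$ satisfies $\cL g+c_{0}g^{q}\leq0$ outside $D$. Put $Y=t\sum_{j}Z(\cdot-y_{j})$, with $t$ a large constant. Then $Y\geq g$ on $\partial D$. Moreover $\cL Y+c_{0}Y^{q}\geq0$ outside $D$, by Lemma \ref{barrier} and the superadditivity of $s^{q}$. So $g\leq Y$ there, by (\ref{comp}), and
\[
\int\min(u,\nu)^{2}dx\leq c\nu^{2}+c\int_{|x|\geq r_{1}}\min(Z,\nu)^{2}dx=:\delta(\nu).
\]
Since $Z\in L^{2}$, $\delta(\nu)\to0$ as $\nu\to0$. But (\ref{base}) and (\ref{rnu}) give
\[
0\geq m_{\nu}(C(u))\geq E_{0}(u)-c\delta(\nu)\geq10^{-3}\eps-c\delta(\nu).
\]
So, for small $\nu$, no such $u$ exists.

$\square$

\begin{remark}
One case is not decided here: that of large charges for NS when $R$ depends on $x$ and satisfies neither (b) nor the assumptions of Theorem \ref{sharp}(i). It lies outside the class considered in \cite{BF}. For NKG there is no such restriction.
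\end{remark}

\section{The nonlinear Klein-Gordon equation\label{SKG}}

We turn to
\begin{equation}
\partial_{t}^{2}\psi-\Delta\psi+W'(x,|\psi|)\frac{\psi}{|\psi|}=0,\qquad x\in\R^{N},\ N\geq2, \label{KG}
\end{equation}
with $W$ as in (\ref{NS}). We assume (W-i), (W-ii) and

\begin{itemize}
\item (W-iv) \textbf{(Positivity)} $W\geq0$ and $\inf V>0$.
\end{itemize}

\subsection{NKG as a dynamical system}

The states are the pairs $u=(\psi,\hat{\psi})\in X=H^{1}(\R^{N},\mathbb{C})\times L^{2}(\R^{N},\mathbb{C})$, where $\hat{\psi}$ stands for $\partial_{t}\psi$. Let $J$ denote the Schr\"odinger energy (\ref{en}). Then
\[
E(u)=\frac{1}{2}\|\hat{\psi}\|_{2}^{2}+J(\psi),\qquad C(u)=\operatorname{Re}\int i\hat{\psi}\bar{\psi}\,dx.
\]
Complex conjugation preserves $E$ and reverses $C$, so it is enough to consider positive charges. For real $\lambda$,
\[
E(u)-\lambda C(u)=\frac{1}{2}\|\hat{\psi}+i\lambda\psi\|_{2}^{2}+J(\psi)-\frac{\lambda^{2}}{2}\|\psi\|_{2}^{2}.
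\]
Hence $e_{0}=\sqrt{2\mu}$, and a minimizer with multiplier $\lambda$ satisfies
\begin{equation}
\hat{\psi}=-i\lambda\psi,\qquad-\Delta\psi+W'(x,|\psi|)\frac{\psi}{|\psi|}=\lambda^{2}\psi. \label{ELKG}
\end{equation}
Thus $\psi(x)e^{-i\lambda t}$ is a standing wave of (\ref{KG}). Minimizing first in $\hat{\psi}$, we find
\begin{equation}
m(\sigma)=\inf_{\psi\neq0}\left(J(\psi)+\frac{\sigma^{2}}{2\|\psi\|_{2}^{2}}\right). \label{mKG}
\end{equation}
It follows that $(\Lambda^{\ast})^{2}=2\inf J(\psi)/\|\psi\|_{2}^{2}$. So (\ref{hylo}) holds for NKG exactly when it holds for NS with the same $W$, and Remark \ref{check} applies.

\subsection{Existence results for NKG}

\begin{theorem}
\label{klein}Assume (W-i), (W-ii) and (W-iv).

(i) If (\ref{hylo}) holds, every sufficiently large charge is admissible, and is carried by hylomorphic solitons of (\ref{KG}). This is so, in particular, under the assumptions of \cite[Theorem 20]{BF}.

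(ii) If (\ref{range}) and (\ref{qq}) hold, then $\Sigma=(\sigma_{\ast},\infty)$, and $\Gamma_{\sigma}=\varnothing$ for $0<\sigma<\sigma_{\ast}$.

(iii) If $q>1$ and (\ref{range}) fails, $W$ can be chosen so that (\ref{qq}) holds and $\Gamma_{\sigma}=\varnothing$ on an interval contained in $(\sigma_{\ast},\infty)$.
\end{theorem}

\begin{lemma}
\label{verKG}Under (W-i), (W-ii) and (W-iv), assumptions (A-0,...,A-4), (B-1) and (B-2) hold for NKG.
\end{lemma}

\textbf{Proof.} Since (W-iv) implies (W-iii), we get (A-0), (A-1) and (A-2) as in Lemma \ref{ver}. By (\ref{mKG}), $m$ is nondecreasing and concave in $\sigma^{2}$. This gives (A-4) and (B-2).

For (A-3), choose $\delta>0$ such that $W(x,s)\geq\frac{1}{2}(\inf V)s^{2}$ on $[0,\delta]$. Let $\Omega=\{|\psi|>\delta\}$ and $v=\min(|\psi|,\delta)$. Then $\int_{\Omega^{c}}|\psi|^{2}\leq cE(u)$, and so $\|\nabla(v^{2})\|_{1}\leq cE(u)$. The Sobolev inequality in $W^{1,1}$ gives $|\Omega|\leq cE(u)^{N/(N-1)}$. By the Faber-Krahn inequality, $\|(|\psi|-\delta)_{+}\|_{2}^{2}\leq c|\Omega|^{2/N}E(u)$. Altogether
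\[
\|u\|^{2}\leq c\left(E(u)+E(u)^{\frac{N+1}{N-1}}\right),
\]
which implies (A-3).

For (B-1), observe that by (\ref{ELKG}) both minimizers have the form $(\psi,-i\lambda\psi)$, with the same $\lambda>0$. On the states of this form,
\[
E=J(\psi)+\frac{\lambda^{2}}{2}\|\psi\|_{2}^{2},\qquad C=\lambda\|\psi\|_{2}^{2}.
\]
So $(|\psi|,-i\lambda|\psi|)$ is again a minimizer, and its multiplier is $\lambda$ by (\ref{ELKG}). As in Lemma \ref{ver}, $|\psi|>0$. We now take the maximum and the minimum of the first components as in that lemma, and multiply them by $-i\lambda$ to get the second components.

$\square$

\textbf{Proof of Th.\ \ref{klein}.} Part (i) follows from Lemma \ref{verKG} and Theorems \ref{due} and \ref{stab}.

For (ii), a minimizer with multiplier $e_{0}=\sqrt{2\mu}$ would give a positive $H^{1}$ solution of (\ref{EL}) with $\lambda=\mu$. This was excluded in the proof of Theorem \ref{sharp}(i). So $\Theta=\varnothing$, and Theorem \ref{due} applies.

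For (iii), take $V$, $R_{\nu}$ and $m_{\nu}$ from the proof of Theorem \ref{sharp}(ii). Put $W=(V+h^{2}/2)s^{2}+R_{\nu}$ with $h$ large. Then (W-iv) holds and $e_{0}=h$. By (\ref{mKG}),
\[
m(h\beta)-e_{0}h\beta=\inf_{\tau>0}\left(m_{\nu}(\tau)+\frac{h^{2}(\tau-\beta)^{2}}{2\tau}\right).
\]
The choice $\beta=\tau=1$ shows that $\sigma_{\ast}<h$. Now let $\beta\in[1.35,1.45]$ and suppose that $(\psi,\hat{\psi})\in\Gamma_{h\beta}$. Then $\tau=\|\psi\|_{2}^{2}$ attains the infimum above, and $\psi$ attains $m_{\nu}(\tau)$. The infimum is at most $0$, and $m_{\nu}(\tau)\geq-c\tau$. Hence $|1-\beta/\tau|\leq c/h$. For large $h$ this forces $\tau\in[1.3,1.5]$, where $m_{\nu}$ is not attained. So $\Gamma_{\sigma}=\varnothing$ for $1.35h\leq\sigma\leq1.45h$.

$\square$

\end{document}
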